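\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\colim}{colim}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Dm}{\mathbf{D}^-}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
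\newcommand{\op}{{\rm op}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{Singular equivalences beyond homological epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be an ideal of a finite dimensional algebra $A$, of projective dimension at most $d$ as a bimodule. X.-W.~Chen proved that $A$ and $A/J$ are singularly equivalent if $\Tor_i^A(A/J,A/J)=0$ for all $i\geq 1$. We show that only the degrees $1\leq i\leq\lceil d/2\rceil$ are needed, and none if $d\leq 1$. For $d\geq 2$, no degree in this range can be omitted. We also replace the finiteness hypothesis by a one-sided one, and obtain a necessary and sufficient condition for restriction along an arbitrary homomorphism of finite dimensional algebras to be a singular equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. Algebras are finite dimensional over $k$, and modules are finitely generated left modules unless we say otherwise. For an algebra $A$ we write $\Db(A)$ for the bounded derived category of $A$-modules, $\perf(A)$ for the subcategory of perfect complexes, and $A^e$ for $A\otimes_kA^\op$. The quotient $\Dsg(A)=\Db(A)/\perf(A)$ is the \emph{singularity category} of Buchweitz \cite{Buc} and Orlov \cite{Or}. It is zero exactly when $A$ has finite global dimension. A triangle equivalence between singularity categories is called a \emph{singular equivalence}.

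One way to compute $\Dsg(A)$ is to pass to a quotient algebra. An ideal $J$ is \emph{homological} if $\Tor^A_i(A/J,A/J)=0$ for all $i\geq 1$. Chen \cite{Ch14} proved that restriction of scalars is an equivalence $\Dsg(A/J)\to\Dsg(A)$ whenever $J$ is homological and $\pd_{A^e}J<\infty$.

Later work deals with a homomorphism $\pi\colon A\to B$. Define complexes of bimodules $J$ over $A$ and $C$ over $B$ by the triangles
\begin{equation}\label{eq:JC}
J\to A\xrightarrow{\pi}B\to J[1],\qquad B\Lo_AB\to B\to C\to (B\Lo_AB)[1].
\end{equation}
If $\pi$ is surjective, then $J$ is its kernel. If $C=0$, then $\pi$ is called a \emph{homological epimorphism}. Oppermann, Psaroudakis and Stai \cite{OPS} extended Chen's theorem to homological epimorphisms with $J\in\perf(A^e)$, and Qin \cite{Qin} showed that in Chen's situation there is a singular equivalence of Morita type with level. Dalezios \cite[Corollary 3.7]{Dal} treated algebras with separable semisimple quotients such that $B$ has finite projective dimension over $A$ on both sides: in this case $\pi$ induces a singular equivalence if and only if $J\in\perf(A^e)$ and $C\in\perf(B^e)$. Han, Qin and Wang \cite{HQW} have recently given criteria of this type, over any field, for singular equivalences that come from adjoint pairs of derived functors.

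We ask how much of each of Chen's two hypotheses is needed. If $\pd_{A^e}J\leq d$, then being homological amounts to the vanishing of $\Tor_i^A(A/J,A/J)$ for $1\leq i\leq d+1$. Our first result determines exactly which of these conditions can be dropped.

\begin{thmA}
Let $d\geq 0$ be an integer.
\begin{enumerate}
\item Let $J$ be an ideal of an algebra $A$ with $\pd_{A^e}J\leq d$. Assume that $d\leq 1$, or that
\[\Tor_i^A(A/J,A/J)=0\quad\text{for }1\leq i\leq\lceil d/2\rceil.\]
Then restriction of scalars is an equivalence $\Dsg(A/J)\to\Dsg(A)$.
\item Let $d\geq 2$ and $1\leq j\leq\lceil d/2\rceil$. There is an algebra $A$ with an ideal $J$ such that $\pd_{A^e}J\leq d$ and $\Tor_i^A(A/J,A/J)=0$ for all positive $i\neq j$, but $A$ and $A/J$ are not singularly equivalent.
\end{enumerate}
\end{thmA}

Thus every ideal of bimodule projective dimension at most one gives a singular equivalence. Since $\Tor_1^A(A/J,A/J)=J/J^2$, so does every idempotent ideal of bimodule projective dimension at most two. In the language of \cite{APT}, the displayed condition says that $J$ is $\lceil d/2\rceil$-idempotent. In contrast with the criterion of Dalezios, no finiteness over $A/J$ is assumed.

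The second result concerns the other hypothesis. Let $\cN(A)$ be the smallest thick subcategory of $\Db(A^e)$ containing $A\otimes_kN$ for every right $A$-module $N$. It contains $\perf(A^e)$. Its objects are perfect as complexes of left modules, but need not be perfect on the right. For a homomorphism $\pi\colon A\to B$, consider restriction for left modules and extension for right modules:
\[R\colon\Dsg(B)\to\Dsg(A),\qquad G=-\Lo_AB\colon\Dsg(A^\op)\to\Dsg(B^\op).\]
Each of these is defined precisely when the left $A$-module $B$ has finite projective dimension.

\begin{thmB}
Let $\pi\colon A\to B$ be a homomorphism of algebras with $\pd{}_AB<\infty$. Assume that $A/\rad A$ and $B/\rad B$ are separable, as is the case if $k$ is perfect.
\begin{enumerate}
\item $R$ is fully faithful if and only if $C\in\cN(B)$.
\item $G$ is fully faithful if and only if $J\in\cN(A)$.
\item $R$ is an equivalence if and only if $G$ is an equivalence, if and only if $J\in\cN(A)$ and $C\in\cN(B)$.
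\end{enumerate}
In each statement, the conditions on $J$ and $C$ are sufficient without separability.
\end{thmB}

The criteria in \cite{Dal,HQW} require one of the two derived adjoints of restriction to descend to singularity categories. Theorem B does not, and Example \ref{ex:oneside} is an equivalence for which neither adjoint descends. Remark \ref{rem:sep} gives necessary and sufficient conditions without separability.

Section 2 proves Theorem A(1), in a version for left noetherian rings. Section 3 proves Theorem B. The examples in Section 4 establish Theorem A(2) and illustrate both results.

\section{Proof of Theorem A(1)}

Degrees of complexes are homological, so that $[1]$ raises degrees by one. We write $\Dm(A)$ for the derived category of complexes of finitely generated modules with $H_i=0$ for $i\ll 0$. We will use the following fact in this section and the next.

\begin{lem}[{\cite[Lemma 1.2]{Or}}]\label{lem:orlov}
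Let $F\colon\mathcal T\to\mathcal T'$ be a triangle functor with right adjoint $R$, and let $\mathcal X\subseteq\mathcal T$ and $\mathcal X'\subseteq\mathcal T'$ be triangulated subcategories with $F\mathcal X\subseteq\mathcal X'$ and $R\mathcal X'\subseteq\mathcal X$. Then the induced functors between $\mathcal T/\mathcal X$ and $\mathcal T'/\mathcal X'$ are adjoint, with the induced unit and counit.
\end{lem}

In this section, $A$ is a left noetherian ring and $\pi\colon A\to B$ is a ring homomorphism such that ${}_AB$ is finitely generated. Let $J$ be the complex $A\to B$ in degrees $0$ and $-1$. Restriction $R\colon\Dm(B)\to\Dm(A)$ has the left adjoint $F=B\Lo_A-$. Put $\Phi=J\Lo_A-$. The unit $\eta$ fits into a triangle
\begin{equation}\label{eq:unit}
\Phi X\to X\xrightarrow{\eta_X}RFX\to\Phi X[1].
\end{equation}
For each $Y\in\Dm(B)$, we complete the counit to a triangle
\begin{equation}\label{eq:counit}
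Y'[1]\to FRY\xrightarrow{\varepsilon_Y}Y\to Y'[2].
\end{equation}
We omit $R$ when it is applied to a module.

\begin{lem}\label{lem:basic}
Let $Y\in\Dm(B)$ and $n\geq 1$.
\begin{enumerate}
\item We have $RY'\cong\Phi RY$ and $RFRY\cong RY\oplus\Phi RY[1]$.
\item If $H_i(\Phi^nB)=0$ for $i<m$ and $H_i(Y)=0$ for $i<a$, then $H_i(\Phi^nRY)=0$ for $i<m+a$. In particular, $\Phi^nB=0$ implies $\Phi^nRY=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The composite $R\varepsilon_Y\circ\eta_{RY}$ is the identity. Hence \eqref{eq:unit} splits for $X=RY$, and the octahedral axiom gives $\Cone(R\varepsilon_Y)\cong\Cone(\eta_{RY})[1]$.

(2) Represent $Y$ by a complex of finitely generated projective $B$-modules in degrees $\geq a$. Its subcomplex of terms of degree $<t$ is a finite extension of objects $P[i]$ with $P$ projective and $i\geq a$, so the assertion holds for this subcomplex. The quotient complex lies in degrees $\geq t$, and $\Phi^nR$ sends it to a complex in degrees $\geq t-n$. Now take $t=m+a+n$.
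\end{proof}

For an integer $d\geq 0$, consider the following condition.
\begin{itemize}
\item[$(\mathrm P_d)$] For every $A$-module $X$, the complex $\Phi X$ is isomorphic to a bounded complex of finitely generated projective modules with zero terms in degrees $>d$.
\end{itemize}
A homological epimorphism satisfies $\Phi B=0$. The next lemma shows that nilpotence is enough. Similar inductions on powers of an ideal or a bimodule occur in \cite{ENN,Fie,Kos}.

\begin{lem}\label{lem:nil}
Assume $(\mathrm P_d)$, and assume that $\Phi^nB=0$ for some $n\geq 1$. Then $F$ and $R$ induce mutually quasi-inverse equivalences between $\Dsg(A)$ and $\Dsg(B)$.
\end{lem}

\begin{proof}
By $(\mathrm P_d)$, the functor $\Phi$ sends $\Db(A)$ into $\perf(A)$. It follows from \eqref{eq:unit} that ${}_AB$ is perfect and that $F$ preserves bounded complexes. So $F$ and $R$ induce an adjoint pair on singularity categories, and its unit is invertible by \eqref{eq:unit}.

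For the counit, let $Y_0\in\Db(B)$ and put $Y_{i+1}=Y_i'$. Lemma \ref{lem:basic} gives $RY_i\cong\Phi^iRY_0$ and $Y_n=0$. For $i\geq 1$ the complex $RY_i$ is perfect, and hence so is $FRY_i$. Descending induction with the triangles
\[Y_{i+1}[1]\to FRY_i\to Y_i\to Y_{i+1}[2]\]
shows that $Y_1$ is perfect. Thus $\varepsilon_{Y_0}$ is invertible in $\Dsg(B)$.
\end{proof}

The key point is that a second application of $\Phi$ to a $B$-module lowers the upper bound on homology given by $(\mathrm P_d)$.

\begin{lem}\label{lem:key}
Assume $(\mathrm P_d)$. Then $H_i(\Phi^2Y)=0$ for every $B$-module $Y$ and every $i\geq d$.
\end{lem}

\begin{proof}
Applying Lemma \ref{lem:basic}(1) to $Y$ and to $Y'$, we obtain
\[RF(\Phi Y)\cong RFRY'\cong\Phi Y\oplus\Phi^2Y[1].\]
By $(\mathrm P_d)$, the left hand side has no homology in degrees $>d$.
\end{proof}

\begin{prop}\label{prop:rings}
Assume $(\mathrm P_d)$ and one of the following conditions:
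\begin{enumerate}
\item[(a)] $\pi$ is a ring epimorphism and $\Tor_i^A(B,B)=0$ for $1\leq i\leq\lceil d/2\rceil$;
\item[(b)] $\pi$ is surjective, $A$ is left artinian and $d\leq 1$.
\end{enumerate}
Then $F$ and $R$ induce mutually quasi-inverse equivalences between $\Dsg(A)$ and $\Dsg(B)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:nil}, it suffices to find $n$ with $\Phi^nB=0$.

(a) Put $m=\lceil d/2\rceil$. As $\pi$ is an epimorphism, $B\to B\otimes_AB$ is bijective. So \eqref{eq:unit} gives $H_i(\Phi B)=0$ for $i<0$ and $H_i(\Phi B)\cong\Tor^A_{i+1}(B,B)$ for $i\geq 0$. Hence $H_i(\Phi B)=0$ for $i<m$. Lemma \ref{lem:basic}(2), with $n=1$ and $Y=B'$, now shows that $H_i(\Phi^2B)=0$ for $i<2m$. The same holds for $i\geq d$ by Lemma \ref{lem:key}. Since $d\leq 2m$, we have $\Phi^2B=0$.

(b) We may take $d=1$. Here $J$ is an ideal, so $\Phi$ preserves the property of having no homology in negative degrees. We claim that $\Phi^nY$ has homology only in degree $0$, for every $B$-module $Y$ and every $n\geq 2$. For $n=2$ this is Lemma \ref{lem:key}.

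By $(\mathrm P_1)$, the only homology modules of $\Phi Y$ are $V=H_0(\Phi Y)$ and $U=H_1(\Phi Y)$. They are $B$-modules by Lemma \ref{lem:basic}(1). Applying $\Phi$ to the truncation triangle of $\Phi Y$ gives a triangle
\[\Phi U[1]\to\Phi^2Y\to\Phi V\to\Phi U[2].\]
Its middle map is bijective on $H_0$ and surjective on $H_1$. Since $\Phi^2Y$ has homology only in degree $0$, and $\Phi V$ only in degrees $0$ and $1$, this map is an isomorphism. Therefore $\Phi^{n+1}Y\cong\Phi^nV$ for $n\geq 1$, and the claim follows by induction.

Now apply $\Phi^n$ to the triangle $\Phi A\to A\to B\to\Phi A[1]$. For $n\geq 2$, the claim yields an exact sequence
\[0\to H_0(\Phi^{n+1}A)\to H_0(\Phi^nA)\to H_0(\Phi^nB)\to 0.\]
These modules have finite length, so $H_0(\Phi^nB)=0$ for large $n$. By the claim, $\Phi^nB=0$ for such $n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A(1)]
Take a projective resolution $Q\to J$ over $A^e$ of length at most $d$. As observed in \cite{Ch14}, for an $A$-module $X$ the complex $\Phi X\cong Q\otimes_AX$ consists of projective modules. So $(\mathrm P_d)$ holds, and Proposition \ref{prop:rings} applies.
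\end{proof}

\begin{rem}
In case (a), the proof shows that $Y'\cong F\Phi Y$ for a $B$-module $Y$. Hence \eqref{eq:counit} gives the bound $\pd_BY\leq\max\{\pd_AY,\,d+2\}$.

Case (b) contains the artinian case of the theorem of Eilenberg, Nagao and Nakayama \cite{ENN} that quotients of a semiprimary hereditary ring have finite global dimension. It also contains the singular equivalence given by arrow removal \cite{EPS}, where the ideal is a projective bimodule. It fails for noetherian rings, as $\mathbb Z\to\mathbb Z/4\mathbb Z$ shows.
\end{rem}

\section{Proof of Theorem B}

We return to finite dimensional algebras. The functor $F$ need no longer preserve bounded complexes, so we work in the Verdier quotient $\cQ(A)=\Dm(A)/\perf(A)$. It contains $\Dsg(A)$ as a full subcategory. Call $Z\in\Dm(A)$ \emph{negligible} if $\Hom_{\cQ(A)}(Z,X)=0$ for all $X\in\Db(A)$. Negligible complexes form a thick subcategory. An unadorned $\Hom$ is taken in the relevant derived category.

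Let $P=P^A$ be the bar resolution of $A$, with $P_i=A^{\otimes(i+2)}$. Let $P_{<n}$ be its subcomplex of terms of degree $<n$, and put $W_n=W_n^A=P/P_{<n}$. We get a sequence $A\cong W_0\to W_1\to\cdots$ in $\Db(A^e)$. The homology of $W_n$ lies in degree $n$ and is projective on each side. Hence $W_n\to W_{n+1}$ is zero in $\Db(A)$ and in $\Db(A^\op)$.

The following is a form of the stabilization formula for morphisms in a singularity category; compare \cite{KV,CW}. We write $Z\to\tau_{\leq t}Z$ for the truncation that keeps the homology in degrees $\leq t$.

\begin{lem}\label{lem:hom}
For $Z\in\Dm(A)$ and $X\in\Db(A)$, the natural maps give isomorphisms
\[\colim_n\Hom(Z,W_n\Lo_AX)\cong\Hom_{\cQ(A)}(Z,X)\cong\colim_t\Hom_{\Dsg(A)}(\tau_{\leq t}Z,X).\]
\end{lem}

\begin{proof}
Denote the left hand side by $h(Z)$. Since $P_{<n}\otimes_AX$ is perfect, $X\to W_n\Lo_AX$ is invertible in $\cQ(A)$. This defines a map $h(Z)\to\Hom_{\cQ(A)}(Z,X)$. The functor $h$ is cohomological, and it vanishes on perfect complexes for degree reasons. So it inverts morphisms with perfect cone, which proves surjectivity. A morphism that vanishes in $\cQ(A)$ factors through a perfect complex, which proves injectivity.

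For fixed $n$ and large $t$, we have $\Hom(\tau_{\leq t}Z,W_n\Lo_AX)\cong\Hom(Z,W_n\Lo_AX)$. Interchanging the two colimits gives the second isomorphism.
\end{proof}

Call a sequence $X_0\to X_1\to\cdots$ in a triangulated category \emph{null} if for every $n$ some composite $X_n\to X_{n'}$ is zero. Equivalently, $\colim_n\Hom(V,X_n)=0$ for every object $V$. We say that a complex of bimodules is \emph{left perfect} if it is perfect as a complex of left modules. The next lemma is a one-sided analogue of the test for perfectness in \cite[Lemma 3.5]{Dal}.

\begin{lem}\label{lem:N}
Let $K\in\Db(A^e)$ be left perfect, and consider the conditions:
\begin{enumerate}
\item[(a)] $K\in\cN(A)$;
\item[(b)] $K\to W_n\Lo_AK$ is zero in $\Db(A^e)$ for some $n$;
\item[(c)] $K\Lo_AX$ is negligible for every $X\in\Db(A)$;
\item[(d)] $(X\Lo_AW_n\Lo_AK)_n$ is null in $\Db(A^\op)$ for every $X\in\Db(A^\op)$.
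\end{enumerate}
Then {\rm (a)} and {\rm (b)} are equivalent and imply {\rm (c)} and {\rm (d)}. If $A/\rad A$ is separable, all four conditions are equivalent.
\end{lem}

\begin{proof}
Put $K_n=W_n\Lo_AK$. The objects $K$ for which $(K_n)_n$ is null form a thick subcategory. It contains each $A\otimes_kN$, since the maps $W_n\otimes_kN\to W_{n+1}\otimes_kN$ are zero. So (a) implies (b) and (d). If (b) holds, then $K$ is a direct summand of $P_{<n}\otimes_AK$. This is a bounded complex of bimodules of the form $A\otimes_kN$, and (a) follows. Next, every truncation $\tau_{\leq t}$ of
\[(A\otimes_kN)\Lo_AX\cong\bigoplus_iA\otimes_kH_i(N\Lo_AX)[i]\]
is perfect. This complex is therefore negligible by Lemma \ref{lem:hom}, and so (a) implies (c).

Assume now that $A/\rad A$ is separable, and let $S$ be $A/\rad A$ as a left module. Then every simple bimodule is a direct summand of $E=\Hom_k(S,S)$. So a cohomological functor on $\Db(A^e)$ is zero once it vanishes on all shifts of $E$. We use the adjunction
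\[\Hom(L,\Hom_k(S,X))\cong\Hom(L\Lo_AS,X)\]
for $L\in\Db(A^e)$ and $X\in\Db(A)$.

Suppose that (c) holds, and put $h(V)=\colim_n\Hom(K,W_n\Lo_AV)$ for $V\in\Db(A^e)$. We have $W_n\Lo_AE\cong\Hom_k(S,W_n\Lo_AS)$. The adjunction and Lemma \ref{lem:hom} give
\[h(E[i])\cong\Hom_{\cQ(A)}(K\Lo_AS,S[i])=0.\]
Hence $h(K)=0$, which implies (b).

Suppose that (d) holds. Each $K_n$ is left perfect, so $K_n^*=\RHom_A(K_n,A)$ lies in $\Db(A^e)$. With $D=\Hom_k(-,k)$, there are natural isomorphisms
\[K_n^*\Lo_AS\cong\RHom_A(K_n,S)\cong D(DS\Lo_AK_n).\]
By (d), for every $n$ some map $K_{n'}^*\Lo_AS\to K_n^*\Lo_AS$ is zero. By the adjunction, the functor $\colim_n\Hom(K_n^*,-)$ vanishes on all shifts of $E$, and hence on $K_0^*$. Thus $K_n^*\to K_0^*$ is zero for some $n$. Applying $\RHom_{A^\op}(-,A)$ and using biduality for left perfect complexes, we obtain (b).
\end{proof}

\begin{lem}\label{lem:compare}
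Let $\pi\colon A\to B$ be a homomorphism with $\pd{}_AB<\infty$.
\begin{enumerate}
\item The complexes $J$ and $C$ are bounded and left perfect, over $A$ and $B$ respectively. Moreover, $C\cong J\Lo_AB[2]$ in $\Db(A\otimes_kB^\op)$.
\item The cones of the maps $u_n\colon W_n^A\otimes_AB\to W_n^B$ induced by $\pi$ form a null sequence in $\Db(A\otimes_kB^\op)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion follows from \eqref{eq:JC}. For the second, apply the octahedral axiom to $A\Lo_AB\to B\Lo_AB\to B$, whose composite is an isomorphism.

(2) The chain map $u_0\colon P^A\otimes_AB\to P^B$ is a quasi-isomorphism. Therefore
\[\Cone(u_n)\cong\Cone(P^A_{<n}\otimes_AB\to P^B_{<n})[1].\]
This complex is perfect over $A\otimes_kB^\op$, because $A\otimes_kB$ and $B\otimes_kB$ are. As $\Cone(u_{n'})$ lies in degrees $\geq n'$, every morphism $\Cone(u_n)\to\Cone(u_{n'})$ is zero for large $n'$.
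\end{proof}

Recall that idempotents split in the singularity category of an artin algebra \cite[Corollary 2.4]{Ch11}. So the essential image of a fully faithful triangle functor defined on such a category is closed under direct summands.

\begin{proof}[\bf Proof of Theorem B]
We prove the following four statements, without assuming separability. The letters refer to the conditions of Lemma \ref{lem:N}, and the theorem then follows from that lemma.
\begin{enumerate}
\item[(i)] $R$ is fully faithful if and only if $C$ satisfies (c).
\item[(ii)] If $R$ is fully faithful, then it is dense if and only if $J$ satisfies (c).
\item[(iii)] $G$ is fully faithful if and only if $J$ satisfies (d).
\item[(iv)] If $G$ is fully faithful, then it is dense if and only if $C$ satisfies (d).
\end{enumerate}

(i) By Lemma \ref{lem:orlov}, $F$ and $R$ induce an adjoint pair between $\cQ(A)$ and $\cQ(B)$. For $Z\in\Dm(B)$ and $Y\in\Db(B)$, the map
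\begin{equation}\label{eq:rho}
\Hom_{\cQ(B)}(Z,Y)\to\Hom_{\cQ(A)}(RZ,RY)\cong\Hom_{\cQ(B)}(FRZ,Y)
\end{equation}
is induced by the counit, whose cone is $C\Lo_BZ$. So it is bijective for all $Y$ if and only if $C\Lo_BZ$ is negligible. Letting $Z$ range over $\Db(B)$ proves (i).

(ii) Restriction commutes with truncation. By Lemma \ref{lem:hom}, the map \eqref{eq:rho} is therefore bijective for unbounded $Z$ as well. Take $Z=FX$ with $X\in\Db(A)$. The composite
\[\Hom_{\cQ(B)}(FX,Y)\to\Hom_{\cQ(A)}(RFX,RY)\to\Hom_{\cQ(A)}(X,RY)\]
is the adjunction isomorphism, so its second map is bijective for all bounded $Y$. By \eqref{eq:unit}, we get $\Hom_{\cQ(A)}(\Phi X,RY)=0$. If $R$ is dense, this says that $\Phi X=J\Lo_AX$ is negligible.

Conversely, if $\Phi X$ is negligible, then $\eta_X$ has a retraction $RFX\to X$ in $\cQ(A)$. By Lemma \ref{lem:hom}, the retraction factors through $R(\tau_{\leq t}FX)$ for some $t$. So $X$ is a direct summand of this object in $\Dsg(A)$, and hence lies in the essential image of $R$.

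(iii) Let $X,X'\in\Db(A^\op)$. We use Lemma \ref{lem:hom} for right modules and the adjunction between $G$ and restriction on bounded derived categories. They identify the map $\Hom_{\Dsg(A^\op)}(X,X')\to\Hom_{\Dsg(B^\op)}(GX,GX')$ with the composite
\begin{align*}
\colim_n\Hom(X,X'\Lo_AW_n^A)&\to\colim_n\Hom(X,X'\Lo_AW_n^A\Lo_AB)\\
&\to\colim_n\Hom(X,X'\Lo_AW_n^B),
\end{align*}
where morphisms are taken in $\Db(A^\op)$. The second map is induced by the $u_n$, and is bijective by Lemma \ref{lem:compare}(2). The first is induced by $\pi$. It is bijective for all $X$ and $X'$ if and only if $\colim_n\Hom(X,X'\Lo_AW_n^A\Lo_AJ)=0$ for all $X$ and $X'$. This is condition (d) for $J$.

(iv) Suppose that $C$ satisfies (d). For $Y\in\Db(B^\op)$, put $Y_n=Y\Lo_BW_n^B$ and consider the triangle
\[Y_n\Lo_AB\to Y_n\to Y_n\Lo_BC\to(Y_n\Lo_AB)[1].\]
The composite $Y\to Y_n\to Y_n\Lo_BC$ factors through $Y\Lo_BC\to Y_n\Lo_BC$, so it is zero for large $n$. Then $Y\to Y_n$, which is invertible in $\Dsg(B^\op)$, factors through $Y_n\Lo_AB$. Thus $Y$ is a direct summand of an object in the image of $G$, and $G$ is dense.

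Conversely, suppose that $G$ is dense. The objects $Y\in\Db(B^\op)$ for which $(Y\Lo_BW_n^B\Lo_BC)_n$ is null form a thick subcategory $\mathcal Y$. It contains $B$, since $W_n^B\to W_{n+1}^B$ is zero in $\Db(B^\op)$. Let $X\in\Db(A^\op)$. By Lemma \ref{lem:compare}(2), we have $GX\in\mathcal Y$ if and only if $(X\Lo_AW_n^A\Lo_AC)_n$ is null. By Lemma \ref{lem:compare}(1), this sequence is isomorphic to $(G(X\Lo_AW_n^A\Lo_AJ)[2])_n$, which is null by (iii). So $\mathcal Y$ contains $\perf(B^\op)$ and all $GX$. Density gives $\mathcal Y=\Db(B^\op)$, which is condition (d) for $C$.
\end{proof}

\begin{rem}\label{rem:sep}
Statements (i)--(iv) characterize the equivalences $R$ and $G$ for arbitrary algebras over any field. Separability is needed only to express the answer through $\cN$, and there it cannot be dropped. Indeed, let $\pi$ be the projection $A=K\times k\to k$, where $K/k$ is a finite inseparable field extension. Both singularity categories are zero, but $J=K$ does not lie in $\cN(A)=\perf(A^e)$.
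\end{rem}

For several kinds of quotients, the condition on $C$ follows from the one on $J$.

\begin{cor}\label{cor:B}
Let $J$ be an ideal of an algebra $A$ with $J\in\cN(A)$, and put $B=A/J$. Then $R$ and $G$ are equivalences in each of the following cases:
\begin{enumerate}
\item the projection $A\to B$ has a section which is an algebra homomorphism;
\item $J$ is projective as a left or as a right $A$-module;
\item $J\cong M\otimes_kN$ as a bimodule, where $M$ is a $B$-module with $\pd_BM<\infty$ and $N$ is a right $A$-module.
\end{enumerate}
\end{cor}

\begin{proof}
Since $J$ is left perfect, $\pd{}_AB<\infty$. We must show that $C\in\cN(B)$. Let $C^i$ be the $i$-th derived tensor power of $C$ over $B$, with $C^0=B$. For $i\geq 1$, \eqref{eq:JC} gives a triangle
\begin{equation}\label{eq:powers}
B\Lo_AC^i\to C^i\to C^{i+1}\to(B\Lo_AC^i)[1].
\end{equation}
Its first term is $B\Lo_AJ\Lo_AC^{i-1}[2]$ by Lemma \ref{lem:compare}(1). This lies in $\cN(B)$, because $B\Lo_A-\Lo_AC^{i-1}$ sends $A\otimes_kN$ to the bounded complex $B\otimes_k(N\Lo_AC^{i-1})$.

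In case (1), the section splits $B\Lo_AB\to B$ in $\Db(B^e)$. So $B\to C$ is zero, and hence so is $C\to C^2$. Then $C$ is a direct summand of $B\Lo_AC$.

In case (2), the $n$-th derived tensor power of $J$ is the ideal $J^n$. Lemma \ref{lem:compare}(1) then gives $C^n\cong(J^n/J^{n+1})[2n]$ in $\Db(A)$. This is zero for large $n$, and descending induction with \eqref{eq:powers} applies.

In case (3), the homology bimodules of $C$ are the $M\otimes_k\Tor_i^A(N,B)$, again by Lemma \ref{lem:compare}(1). They lie in $\cN(B)$ because $\pd_BM<\infty$.
\end{proof}

\section{Examples}

The first two examples prove Theorem A(2). In both, $A=\End_\Lambda(T)$ with composition as product, and we compute with the right $A$-modules $\Hom_\Lambda(T,-)$.

\begin{exm}\label{ex:one}
Let $\Lambda=k[x]/(x^3)$, $M_i=k[x]/(x^i)$ and $T=M_1\oplus M_2\oplus M_3$. Then $A$ is the Auslander algebra of $\Lambda$, and has global dimension two. Put $P_i=e_iA=\Hom_\Lambda(T,M_i)$. Let $p\colon M_2\to M_1$ and $q\colon M_3\to M_2$ be the projections, and let $u\colon M_2\to M_3$ be multiplication by $x$. Define
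\[I=\Hom_\Lambda(T,\soc(M_2\oplus M_3)),\qquad J=I\oplus k\,uq,\qquad B=A/J.\]

Composition identifies $\rad(Ae_1)\otimes_ke_1A$ with $I$. So $I$ is an ideal, and $\pd_{A^e}I\leq 1$. The map $uq$ is multiplication by $x$ on $M_3$, and its product with an element of $\rad A$ on either side lies in $I$. Hence $J$ is an ideal, and $J/I$ is the tensor product of the simple left module and the simple right module belonging to $e_3$. Both have projective dimension one, since $\rad(Ae_3)=Aq\cong Ae_2$ and $\rad(e_3A)=uA\cong e_2A$. It follows that $\pd_{A^e}J\leq 2$.

The modules $e_1B$, $e_2B$ and $e_3B$ have bases $\{e_1,p,pq\}$, $\{e_2,q\}$ and $\{e_3,u\}$. The simple tops of $e_2B$ and $e_3B$ are syzygies of each other over $B$, so $B$ has infinite global dimension.

We claim that $\Tor_i^A(B,B)=0$ for $i\geq 2$. We have $e_1B=P_1$ and $e_2J\cong P_1$, so only $e_3B$ needs attention. The exact sequence
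\[0\to M_2\xrightarrow{(p,\,-u)}M_1\oplus M_3\xrightarrow{(x^2,\;x)}M_3\]
gives a projective resolution $0\to P_2\to P_1\oplus P_3\to P_3\to e_3B\to 0$. Its first map stays injective after applying $-\otimes_AB$, because $p$ sends $e_2,q$ to the independent elements $p,pq$ of $e_1B$. This proves the claim.
\end{exm}

\begin{exm}\label{ex:higher}
Let $m\geq 1$, and let $\Lambda$ be the path algebra of an oriented $m$-cycle modulo all paths of length $m+2$. It is self-injective. For $m\geq 2$, the module $T$ below is one of the $m\mathbb Z$-cluster tilting modules classified by Herschend, Kvamme and Vaso \cite{HKV}. We check the properties that we need directly.

For $0\leq b-a\leq m+1$, let $[a,b]$ be the uniserial $\Lambda$-module with composition factors $a,a+1,\dots,b$ modulo $m$, read from the top. These are all the indecomposable modules, and $[a,b]$ is projective exactly when $b-a=m+1$. Put
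\[S=[0,0],\qquad U=[0,m],\qquad X=S\oplus U,\qquad T=\Lambda\oplus X.\]
Let $J\subseteq A$ be the ideal of maps that factor through a projective module. Then $B=A/J$ is the stable endomorphism algebra $\sHom_\Lambda(X,X)$.

For non-projective $Y=[a,b]$, we have
\begin{equation}\label{eq:stable}
\sHom_\Lambda(S,Y)\cong\begin{cases}k&\text{if }m\mid b,\\0&\text{otherwise,}\end{cases}\qquad
\sHom_\Lambda(U,Y)\cong\begin{cases}k&\text{if }m\mid a,\\0&\text{otherwise.}\end{cases}
\end{equation}
To see this, let $Q\to Y$ be the projective cover. It kills $\soc Q$, so no nonzero map $S\to Y$ lifts to $Q$. This gives the first formula. Every map $U\to Q$ lands in $\rad Q$, and $U$ is projective over $\Lambda/\rad^{m+1}\Lambda$. So the maps $U\to Y$ that lift are exactly those with image in $\rad Y$, and the second formula follows.

By \eqref{eq:stable}, $B$ is the path algebra of an oriented $2$-cycle modulo the paths of length two. Its global dimension is infinite.

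Since $\Omega[a,b]=[b+1,a+m+1]$, taking a syzygy adds $1$ to both members of the unordered pair of residues $\{a,b\}$. Together with \eqref{eq:stable} and the formula $\Ext^i_\Lambda(T,Y)\cong\sHom_\Lambda(X,\Omega^{-i}Y)$, this shows:
\begin{enumerate}
\item[(i)] $\Omega^mX\in\add X$, and $\sHom_\Lambda(T,\Omega^iX)=0$ for $0<i<m$;
\item[(ii)] a module $Y$ lies in $\add T$ if and only if $\Ext^i_\Lambda(T,Y)=0$ for $0<i<m$.
\end{enumerate}

Property (ii) implies that $A$ has global dimension at most $m+1$, by the following argument of Iyama \cite{Iya}. Starting from any module $K_0$, take right $\add T$-approximation sequences $0\to K_{t+1}\to T_t\to K_t\to 0$. By induction, $\Ext_\Lambda^i(T,K_t)=0$ for $1\leq i\leq t\leq m-1$. Hence $K_{m-1}\in\add T$, and $\Hom_\Lambda(T,K_0)$ has projective dimension at most $m-1$. Every second syzygy over $A$ is of this form.

As $A/\rad A$ is a product of copies of $k$, each simple bimodule is a tensor product of one-sided simple modules. So $\pd_{A^e}B\leq 2m+2$. For the same reason, $\pd_{A^e}A$ equals the global dimension of $A$; see \cite[1.5]{Hap}. We conclude that $\pd_{A^e}J\leq 2m+1$.

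Finally, take the beginning $0\to\Omega^mX\to Q_{m-1}\to\cdots\to Q_0\to X\to 0$ of a minimal projective resolution. Write $(T,-)$ for $\Hom_\Lambda(T,-)$. By (i), we get a projective resolution
\[0\to(T,\Omega^mX)\to(T,Q_{m-1})\to\cdots\to(T,Q_0)\to(T,X)\to B\to 0.\]
The functor $-\otimes_AB$ kills its terms of degrees $1,\dots,m$. Hence $\Tor_i^A(B,B)=0$ for all positive $i\neq m+1$.
\end{exm}

\begin{proof}[\bf Proof of Theorem A(2)]
For $j=1$, take Example \ref{ex:one}, where $\pd_{A^e}J\leq 2\leq d$. For $j\geq 2$, take Example \ref{ex:higher} with $m=j-1$, where $\pd_{A^e}J\leq 2j-1\leq d$. In both cases $\Dsg(A)=0$ and $\Dsg(A/J)\neq 0$.
\end{proof}

The next example is a variant of the matrix construction in \cite[Section 3]{Ch14}. It shows that each Tor group left unrestricted in Theorem A(1), for $d\geq 2$, can be nonzero up to the automatic bound $d+1$.

\begin{exm}
Let $B$ be any algebra with nonzero idempotents $f,g$ such that $gBf=0$, and let $m\geq 1$. Let $\Lambda$ be the path algebra of the linearly oriented quiver with $m$ vertices, modulo the paths of length two. Then $\pd_{\Lambda^e}\Lambda=m-1$, and there are simple modules $U_\Lambda$ and ${}_\Lambda V$ with $U\Lo_\Lambda V\cong k[m-1]$. Put
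\[A=\begin{pmatrix}B&Bf\otimes_kU\\V\otimes_kgB&\Lambda\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad J=AeA,\]
where products of off-diagonal entries are zero. Then $A/J=B$. From $gBf=0$ we get $Af=Bf$ and $gA=gB$.

The multiplication $Ae\Lo_\Lambda eA\to J$ is a quasi-isomorphism in three of the four corners. In the upper left corner it is $(Bf\otimes_kgB)[m-1]\to 0$. So its cone is $(Af\otimes_kgA)[m]$, and $\pd_{A^e}J\leq m$. Since $B\otimes_AAe=0$, we also have $B\Lo_AJ\cong(Bf\otimes_kgB)[m]$. Thus, for positive $i$, the group $\Tor_i^A(B,B)$ is nonzero exactly when $i=m+1$. The ideal $J$ is not homological, but Theorem A(1) applies with any $d$ such that $m\leq d\leq 2m$.
\end{exm}

We end with an equivalence that needs Theorem B.

\begin{exm}\label{ex:oneside}
Let $A$ be the cyclic Nakayama algebra whose indecomposable projective left modules have the following composition factors, read from the top:
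\[P_1=(1,2,3,1,2),\qquad P_2=(2,3,1,2),\qquad P_3=(3,1,2,3,1).\]
The socle $J$ of $P_3$ is a one-dimensional ideal. As a bimodule, $J\cong S_1\otimes_kDS_3$, where $S_i$ is the top of $P_i$. The sequence $0\to P_2\to P_1\to S_1\to 0$ is a projective resolution over both $A$ and $B=A/J$. So $J\in\cN(A)$, and restriction is a singular equivalence by Corollary \ref{cor:B}(3).

Over $A$, the successive cosyzygies of $S_3$ are
\[(3,1,2),\quad(1,2),\quad(1,2,3),\quad(3),\quad\dots\]
and its successive syzygies are
\[(1,2,3,1),\quad(2),\quad(3,1,2),\quad(3,1),\quad(2,3,1),\quad(2),\quad\dots\]
So $S_3$ has infinite injective dimension and infinite projective dimension. The first fact means that $J$ has infinite projective dimension as a right module. Hence $\pd_{A^e}J=\infty$, and $B\Lo_A-$ does not preserve bounded complexes. The second shows that $\RHom_A(J,A)$, which is a nonzero sum of shifts of $S_3$, is not perfect. Hence $\RHom_A(B,A)$ is not perfect over $A$, and so it is not perfect over $B$. Thus neither derived adjoint of restriction descends to the singularity categories.
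\end{exm}

\end{document}
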